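# An elementary proof of the Eyssidieux–Guedj–Zeriahi theorem on degenerate complex Monge–Ampère flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyssidieux, Guedj and Zeriahi proved that the Cauchy–Dirichlet problem for a degenerate complex Monge–Ampère flow has a unique viscosity solution. We give a short, self-contained proof of this theorem and of their three companion results: plurisubharmonicity of subsolutions, comparison, and long-time convergence. The proof does not use the Jensen–Ishii maximum principle, Alexandrov's theorem, Bedford–Taylor theory, or the solvability of any elliptic equation. It also shows that the convergence is always exponential.

## 1. The theorem

Let $\Omega\subset\mathbb C^n$ be bounded and open, let $0<T\le\infty$, and put
$$Q=(0,T)\times\Omega,\qquad \partial_0Q=(\{0\}\times\overline\Omega)\cup([0,T)\times\partial\Omega).$$
Write $\dot u=\partial_tu$ and $Hu=(\partial^2u/\partial z_j\partial\bar z_k)$. For $\mu=f\,(dd^c|z|^2)^n$, the flow $(dd^cu)^n=e^{\dot u+F}\mu$ reads
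$$\det Hu=f(z)\,e^{\dot u+F(t,z,u)}\qquad\text{in }Q.\tag{1}$$
Throughout, $f\ge0$ is continuous on $\Omega$. The function $F(t,z,r)$ is continuous on $[0,T)\times\Omega\times\mathbb R$ and nondecreasing in $r$.

We use the definitions of [EGZ15]. An *upper test* for $u$ at $p$ is a function $q$, of class $C^1$ in $t$ and $C^2$ in $z$, with $q\ge u$ near $p$ and $q(p)=u(p)$. *Lower tests* are defined with $q\le u$. Tests and their derivatives are evaluated at the contact point unless we say otherwise.

- A real upper semicontinuous function is a *subsolution* if every upper test satisfies (1) with $\ge$.
- A real lower semicontinuous function is a *supersolution* if every lower test with $Hq\ge0$ satisfies (1) with $\le$.
- A *solution* is both.

Whenever boundary values occur, the functions are defined and semicontinuous on $[0,T)\times\overline\Omega$.

For existence we assume the following.

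**(H1)** There is $\rho\in C(\overline\Omega)\cap C^2(\Omega)$ with $\rho=0$ on $\partial\Omega$, and $\rho<0$, $H\rho\ge I$ in $\Omega$. This holds for every smooth bounded strongly pseudoconvex domain.

**(H2)** For all $S<T$ and $r\in\mathbb R$, the function $f(z)e^{F(t,z,r)}$ is bounded on $[0,S]\times\Omega$. This holds if $f$ is bounded and $F$ is continuous up to $\partial\Omega$ (see §7).

**(H3)** The datum $\varphi_0\in C(\overline\Omega)$ is plurisubharmonic in $\Omega$ and *admissible*. This means that for each $\varepsilon>0$ there are $h_\varepsilon\in C(\overline\Omega)$ and $C_\varepsilon\in\mathbb R$ such that $\varphi_0\le h_\varepsilon\le\varphi_0+\varepsilon$, and $\det Hq\le e^{C_\varepsilon}f$ for every lower test $q$ for $h_\varepsilon$ with $Hq\ge 0$.

**Theorem.**

**(A)** *If $u$ is a locally bounded subsolution, then $u(t,\cdot)$ is plurisubharmonic for every $t\in(0,T)$.*

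**(B)** *If $u$ is a locally bounded subsolution and $v$ is a supersolution, then*
$$\sup_Q(u-v)\le\max\Big\{0,\ \sup_{\partial_0Q}(u-v)\Big\}.$$

**(C)** *Assume (H1)–(H3). Then (1) has a unique solution $\varphi\in C([0,T)\times\overline\Omega)$ with $\varphi=\varphi_0$ on $\partial_0Q$. It is the upper envelope of all subsolutions that are $\le\varphi_0$ on $\partial_0Q$.*

**(D)** *Assume also that $T=\infty$ and $F=F(z,r)$. Then the problem*
$$\det H\psi=fe^{F(z,\psi)}\ \text{ in }\Omega,\qquad \psi=\varphi_0\ \text{ on }\partial\Omega$$
*has a unique viscosity solution $\psi\in C(\overline\Omega)$, and for some $N>0$,*
$$\|\varphi(t,\cdot)-\psi\|_\infty\le Ne^{-t/N}\qquad(t\ge0).$$
*If $F(z,r)-\alpha r$ is nondecreasing in $r$ for some $\alpha>0$, the left side is also at most $e^{-\alpha t}\|\varphi_0-\psi\|_\infty$.*

## 2. Previous proofs and what is new

Apart from the general exponential rate, these are Theorems A–D of Eyssidieux, Guedj and Zeriahi [EGZ15].

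Do, Le and Tô [DLT] extended existence and convergence to time-dependent data. They also observed that $h_\varepsilon$ need not be assumed plurisubharmonic. Do and Pham [DP] treated further time-dependent densities. Guedj, Lu and Zeriahi [GLZ] gave another existence proof when $f>0$ almost everywhere, using parabolic pluripotential theory and the comparison principle of [EGZ15].

The most streamlined proof I know is that of Do [Do], which also covers Hessian-type equations. Like the other works, it ultimately obtains comparison from the parabolic Jensen–Ishii maximum principle [CIL, Theorem 8.3]. That principle rests on Jensen's lemma and on Alexandrov's theorem on second derivatives of convex functions.

**The main contribution here is the proof.** We approximate a subsolution by smooth strict subsolutions (Lemma 2). These can be used directly as tests for a supersolution, which is never regularized.

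| Part | Tools in [EGZ15] | Tools here |
|---|---|---|
| A | Alexandrov's theorem, Jensen's lemma, slicing, elliptic viscosity theory | Lemma 2 |
| B | Semijets, doubling of variables, the Jensen–Ishii principle, regularization of both functions | Lemma 2 |
| C | Perron's method, the Bedford–Taylor Dirichlet theorem, plurisubharmonic approximation up to the boundary | Perron's method, polynomial approximation |
| D | Elliptic existence and stability theorems, two families of perturbed flows | One convex combination |

We take for granted only mollification, the Gaussian heat kernel and the Weierstrass approximation theorem. Everything else, including Perron's method, is proved below. As a by-product, (D) gives an exponential rate for every nondecreasing $F$. In [EGZ15] a rate is obtained only when $F-\alpha r$ is nondecreasing for some $\alpha>0$.

**Credit for the ingredients.** Writing the determinant as an infimum of linear operators goes back, in the complex case, to Gaveau [Ga]. It is combined with convolution in the elliptic setting in [EGZ11]. Lemma 1 is an instance of the equivalence between viscosity and distributional subsolutions studied by Ishii [I95] and Harvey–Lawson [HL]; we give a direct proof. Perturbing and then mollifying subsolutions of Bellman equations is in the spirit of Krylov [Kr].

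Adding $\varepsilon|z|^2$ after a sup-convolution in time is taken from [EGZ15], as are the lower barriers. The viscosity form of Perron's method is due to Ishii [I87]. Convex combinations with exponential weights are familiar from the normalized Kähler–Ricci flow.

## 3. Smoothing subsolutions

We use three immediate consequences of the definitions.

First, the maximum of two subsolutions is a subsolution. So is a subsolution minus a nonnegative constant.

Second, call a function $W$, of class $C^1$ in $t$ and $C^2$ in $z$, a *strict subsolution* on a set if
$$HW>0\quad\text{and}\quad\det HW>fe^{\dot W+F(\cdot,W)}$$
there. On an open set such a $W$ is a subsolution, because its upper tests satisfy $\dot q=\dot W$ and $Hq\ge HW$.

Third, every upper test $q$ for a subsolution has $Hq\ge0$, as noted in [EGZ11]. Indeed, adding a nonnegative Hermitian form centred at the contact point gives another upper test. Hence $\det(Hq+Y)\ge0$ for all $Y\ge0$. If $Hq$ had a negative eigenvalue, we could choose $Y$ to keep that eigenvalue and make all the others positive, a contradiction.

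For a Hermitian matrix $X$, set $\log\det X=-\infty$ unless $X>0$. Then
$$\log\det X=\inf_{A>0}\big[\operatorname{tr}(AX)-\log\det A-n\big].\tag{2}$$
For $X>0$, apply $\log x\le x-1$ to the eigenvalues of $AX$; equality holds at $A=X^{-1}$. Otherwise take $A=I+s\Pi$ with $s\to\infty$, where $\Pi$ is the orthogonal projection onto an eigenvector with eigenvalue $\le0$.

Put $\mathcal Mq=\log\det Hq-\dot q$.

**Lemma 1.** *Let $w$ be continuous on an open set $U\subset\mathbb R\times\mathbb C^n$, and let $c\in\mathbb R$. Suppose that $\mathcal Mq\ge c$ for every upper test $q$ for $w$ in $U$. Let $\chi\ge0$ be smooth and compactly supported, with integral $1$. If $K=p-\operatorname{supp}\chi$ lies in $U$, then $\mathcal M(w*\chi)(p)\ge c$.*

*Proof.* Multiply $w$ by a cutoff equal to $1$ near $K$, and shrink $U$. We may then assume that $w$ is continuous with compact support on $\mathbb R\times\mathbb C^n$.

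Fix a matrix $A>0$ and a number $\kappa>0$, and put
$$Lq=\operatorname{tr}(A\,Hq),\qquad b=c+\log\det A+n-\kappa\operatorname{tr}A .$$
By (2), every upper test for $w$ in $U$ satisfies
$$Lq-\dot q\ge b+\kappa\operatorname{tr}A.\tag{3}$$
In suitable linear coordinates $L$ is the Laplacian. Let $P_s=e^{sL}$ be its heat semigroup, which acts by convolution in $z$ with a Gaussian.

Choose $\delta>0$ so that the $2\delta$-neighbourhood of $K$ lies in $U$. Since $w$ is bounded and uniformly continuous, there is $\tau\in(0,\delta)$ such that
$$w(t+s,y)+bs-P_sw(t,y)\le\kappa\delta^2\qquad\text{for all }t,\,y\text{ and }0\le s\le\tau .$$
For $(t,z)\in K$ and $\gamma>0$, consider on $[0,\tau)\times\mathbb C^n$ the function
$$\Phi(s,y)=w(t+s,y)-\Big[P_sw(t,y)-bs+\kappa|y-z|^2+\frac{\gamma}{\tau-s}\Big].$$
It is negative if $s=0$, if $|y-z|\ge\delta$, or if $s$ is close to $\tau$. If it were positive somewhere, it would therefore attain its maximum at a point with $s>0$ and $(t+s,y)\in U$. The bracket plus a constant would be an upper test $q$ there, with
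$$Lq-\dot q=b+\kappa\operatorname{tr}A-\gamma(\tau-s)^{-2}.$$
This contradicts (3). So $\Phi\le0$. Taking $y=z$ and letting $\gamma\to0$ gives
$$w(t+s,z)+bs\le P_sw(t,z)\qquad\text{for }(t,z)\in K,\ 0\le s<\tau .$$

Since convolutions commute, averaging this inequality shows that $W=w*\chi$ satisfies it at $p$. Subtract $W(p)$, divide by $s$ and let $s\to0$. As $W$ is smooth with compact support, we get $\dot W(p)+b\le LW(p)$. Let $\kappa\to0$ and take the infimum over $A$ in (2). ∎

**Lemma 2.** *Let $u$ be a locally bounded subsolution and let $K\subset Q$ be compact. There are continuous functions $u_j\downarrow u$ on $K$, and smooth strict subsolutions $W_j$ on $K$, such that $W_j-u_j\to0$ uniformly on $K$.*

*Proof.* Choose an open set $U$ and a compact set $K'\subset Q$ with $K\subset U\Subset\operatorname{int}K'$. Let $M=\sup_{K'}|u|$. For $l\ge k\ge1$ and $(t,z)\in U$, define
$$u_{kl}(t,z)=\max_{(s,y)\in K'}\big[u(s,y)-k|t-s|-l|z-y|\big].$$
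This function is continuous, is $k$-Lipschitz in $t$, and is nonincreasing in $k$ and $l$. A maximizer $(s,y)$ satisfies
$$|t-s|\le 2M/k,\qquad |z-y|\le 2M/l,\qquad u(t,z)\le u_{kl}(t,z)\le u(s,y).\tag{4}$$
By upper semicontinuity, $u_{kl}\downarrow u$ as $k,l\uparrow\infty$.

Fix $\varepsilon>0$. Using (4) and uniform continuity on $K'$, make three choices in the following order, each valid for all $(t,z)\in U$ and all maximizers $(s,y)$.

1. Take $k$ so large that, whatever $l\ge k$ is, $(s,y)\in\operatorname{int}K'$ and $F(s,y,r)+\varepsilon\ge F(t,z,r)$ for $|r|\le M$.
2. Take $\eta>0$ with $2\eta\exp\big(k+\max_{K'}F(\cdot,M)\big)\le\varepsilon^n$.
3. Take $l\ge k$ so large that $f(y)\ge f(z)-\eta$.

With $R=\sup_\Omega|z|^2$, put
$$w=u_{kl}+\varepsilon(|z|^2-R-t)\le u_{kl}.$$
Let $q$ be an upper test for $w$ at $(t,z)\in U$, and let $E=e^{\dot q+F(t,z,w(t,z))}$. Then $q^0=q-\varepsilon(|z|^2-R-t)$ is an upper test for $u_{kl}$. The Lipschitz bound gives $\dot q+\varepsilon\le k$, so $2\eta E\le\varepsilon^n$.

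For small $\xi\in\mathbb R\times\mathbb C^n$ we have
$$u((s,y)+\xi)\le u_{kl}((t,z)+\xi)+k|t-s|+l|z-y|,$$
with equality at $\xi=0$. Thus a translate of $q^0$, plus a constant, is an upper test for $u$ at $(s,y)$. It follows that $Hq-\varepsilon I\ge0$ and, by (4) and the first choice,
$$\det(Hq-\varepsilon I)\ge f(y)e^{\dot q+\varepsilon+F(s,y,u(s,y))}\ge f(y)E .$$
Therefore
$$\det Hq\ge\det(Hq-\varepsilon I)+\varepsilon^n\ge(f(y)+2\eta)E\ge(f(z)+\eta)E .$$
In other words, $\mathcal Mq\ge g(t,z)$, where $g=\log(f+\eta)+F(\cdot,w)$ is continuous on $U$.

Let $W=w*\chi_\sigma$, where $\chi_\sigma$ is a standard mollifier of radius $\sigma$. For $p\in K$, apply Lemma 1 on the ball of radius $2\sigma$ about $p$, with $c$ the infimum of $g$ on that ball. Since $W\to w$ uniformly on $K$, we obtain
$$\mathcal MW\ge\log(f+\eta)+F(\cdot,W)-o(1)\qquad\text{uniformly on }K\text{ as }\sigma\to0 .$$
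Now $f$ is bounded on $K$ and $\eta>0$ is fixed. So for small $\sigma$, the function $W$ is a strict subsolution on $K$, and $|W-w|\le\varepsilon$ there.

Carry this out for $\varepsilon=1/j$, choosing $k_j$ and $l_j$ increasing to infinity, and put $u_j=u_{k_jl_j}$. ∎

## 4. Plurisubharmonicity and comparison

**Proof of (A).** Let $\Delta\subset\Omega$ be a closed disc in a complex line. Apply Lemma 2 to $K=\{t\}\times\Delta$. Since $HW_j>0$, each $W_j(t,\cdot)$ satisfies the sub-mean inequality on $\Delta$. By uniform and monotone convergence, so does $u(t,\cdot)$. ∎

**Proof of (B).** After subtracting a nonnegative constant from $u$, we may assume that $u\le v$ on $\partial_0Q$, and we must show that $u\le v$ in $Q$.

Suppose that $u(p_0)>v(p_0)$ at some $p_0=(t_0,z_0)$. Choose $S\in(t_0,T)$ and $\gamma>0$ so that
$$\tilde v=v+\frac{\gamma}{S-t}$$
still satisfies $u(p_0)>\tilde v(p_0)$. The added term is positive and increasing, so $\tilde v$ is a supersolution on $(0,S)\times\Omega$. By semicontinuity, $\{u\ge\tilde v\}$ is a compact subset of $(0,S)\times\Omega$. Apply Lemma 2 to a compact neighbourhood $K\subset(0,S)\times\Omega$ of this set.

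The compact sets $\{u_j\ge\tilde v\}\cap\partial K$ decrease to the empty set, so they are eventually empty. Hence $W_j-\tilde v\le o(1)$ on $\partial K$, whereas $(W_j-\tilde v)(p_0)$ has a positive limit. For large $j$, the function $W_j-\tilde v$ thus attains a maximum $d>0$ at an interior point of $K$.

At that point $W_j-d$ is a lower test for $\tilde v$ with positive Hessian. Consequently
$$\det HW_j\le fe^{\dot W_j+F(\cdot,W_j-d)}\le fe^{\dot W_j+F(\cdot,W_j)}.$$
This contradicts the strictness of $W_j$. ∎

## 5. Existence and uniqueness

We need the usual limiting argument for tests.

**Lemma 3.** *Let $q$ be an upper test for a function $u$ at $p\in Q$. Suppose there are subsolutions $u_j$ with $u_j\le u+o(1)$ uniformly near $p$, and points $p_j\to p$ with $u_j(p_j)\to u(p)$. Then $q$ satisfies the subsolution inequality at $p$. The symmetric statement holds for supersolutions.*

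*Proof.* Let $u_j-q-|\cdot-p|^4$ attain its maximum $m_j$ over a small closed ball about $p$ at the point $x_j$. Evaluation at $p_j$ gives $m_j\ge o(1)$, while $u\le q$ gives $m_j\le o(1)-|x_j-p|^4$. So $m_j\to0$ and $x_j\to p$. Apply the subsolution inequality for $u_j$ to the test $q+|\cdot-p|^4+m_j$ at $x_j$, and let $j\to\infty$.

For supersolutions, reverse the signs. Only the case $Hq(p)>0$ needs checking, and this condition persists at $x_j$. ∎

**Proof of (C).** Uniqueness follows from (B). It suffices to prove the rest on $[0,S)\times\overline\Omega$ for each $S<T$. Indeed, the resulting solutions agree by uniqueness, and the glued solution dominates every subsolution that is $\le\varphi_0$ on $\partial_0Q$.

Fix $S$. Let $\mathcal S$ be the set of subsolutions on $[0,S)\times\overline\Omega$ that are $\le\varphi_0$ on the parabolic boundary, and put $\varphi=\sup\mathcal S$. Write $\varphi^*$ and $\varphi_*$ for its upper and lower semicontinuous envelopes.

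*Lower barriers.* By (H2), choose $B>0$ with $fe^{F(t,z,\max\varphi_0)}\le B^n$ on $[0,S]\times\Omega$. For $0<a\le B$, put
$$\underline u_a=\varphi_0+a\rho-nt\log(B/a)\le\varphi_0 .$$
By the sub-mean inequality, an upper test for a plurisubharmonic function has nonnegative complex Hessian. So an upper test $q$ for $\underline u_a$ has $Hq\ge aI$ and $\dot q=-n\log(B/a)$. Hence
$$\det Hq\ge a^n=B^ne^{\dot q}\ge fe^{\dot q+F(\cdot,q)},$$
and $\underline u_a\in\mathcal S$. Replacing $u\in\mathcal S$ by $\max(u,\underline u_B)$, we may assume that $u$ is locally bounded whenever we apply (B).

*Upper barriers.* Fix $\varepsilon>0$ and a real polynomial $g$ with $\varphi_0<g<\varphi_0+\varepsilon$ on $\overline\Omega$. For large $\Lambda>0$, the function
$$v=g-\Lambda\rho\ge\varphi_0$$
has $Hv<0$. It has no lower test with $Hq\ge0$, so it is a supersolution. By (B), $\varphi\le v$. In particular, there is an open set $D\Subset\Omega$ such that $\varphi\le\varphi_0+\varepsilon$ for $z\notin D$.

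Choose $C\ge0$ with $C+F(t,z,\varphi_0(z))\ge C_\varepsilon$ on $[0,S]\times\overline D$. By (H3), the function $h_\varepsilon+\varepsilon+Ct$ is a supersolution on $(0,S)\times D$. It dominates every member of $\mathcal S$ on the parabolic boundary of this cylinder, and hence inside it by (B). Thus $\varphi\le\varphi_0+2\varepsilon+Ct$ everywhere.

All these bounds are continuous, so
$$\underline u_a\le\varphi_*\le\varphi^*\le\min\{v,\ \varphi_0+2\varepsilon+Ct\}.\tag{5}$$
Take $a=B$ on the lateral boundary, let $a\to0$ at $t=0$, and let $\varepsilon\to0$. This gives $\varphi_*=\varphi^*=\varphi_0$ on the parabolic boundary.

*The envelope is a subsolution.* For each interior point $p$ there are $u_j\in\mathcal S$ and $p_j\to p$ with $u_j(p_j)\to\varphi^*(p)$. By Lemma 3, $\varphi^*$ is a subsolution. Hence $\varphi^*\in\mathcal S$ and $\varphi=\varphi^*$.

*Its lower envelope is a supersolution.* Otherwise some lower test $q$ for $\varphi_*$ is a strict subsolution at its contact point $p$. For small $\delta>0$, the function
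$$\tilde q=q+\tfrac12\delta^4-|\cdot-p|^4$$
is then a strict subsolution on the ball of radius $\delta$ about $p$, and $\tilde q<\varphi$ near the boundary of that ball. The function equal to $\max(\varphi,\tilde q)$ in the ball and to $\varphi$ elsewhere therefore belongs to $\mathcal S$. So $\tilde q\le\varphi$ in the ball. This gives $\tilde q(p)\le\varphi_*(p)=q(p)$, which is false.

Finally, (B) gives $\varphi\le\varphi_*$. So $\varphi$ is a continuous solution with the required boundary values. ∎

## 6. Exponential convergence

In this section (H1)–(H3) hold, $T=\infty$ and $F=F(z,r)$.

**Lemma 4.** *For each $M>0$ there is $N>0$ with the following property. If $u$ is a subsolution, $v$ is a supersolution, $|u|,|v|\le M$, and $u\le v$ on $[0,\infty)\times\partial\Omega$, then $u-v\le Ne^{-t/N}$.*

*Proof.* Choose $\Lambda>0$ with $\Lambda^n\ge\sup_\Omega fe^{1+F(z,M)}$, and put
$$\beta=\Lambda\rho-M,\qquad N=2M+\Lambda\max|\rho|,\qquad\theta=e^{-t/N},\qquad w=(1-\theta)u+\theta\beta .$$
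Then $0\le u-\beta\le N$, and so $w\le u$.

An upper test for $w$ at a point of $Q$ has the form $q=(1-\theta)q^0+\theta\beta$, where $q^0$ is an upper test for $u$. At the contact point,
$$\dot q=(1-\theta)\dot q^0+\theta\,\frac{u-\beta}{N}\le(1-\theta)\dot q^0+\theta,\qquad Hq\ge(1-\theta)Hq^0+\theta\Lambda I .$$
Put $G=fe^{F(z,u)}$. The weighted arithmetic–geometric mean inequality, applied to each eigenvalue, gives
$$\det Hq\ge(\det Hq^0)^{1-\theta}\Lambda^{n\theta}\ge\big(Ge^{\dot q^0}\big)^{1-\theta}(eG)^{\theta}\ge Ge^{\dot q}\ge fe^{\dot q+F(z,w)} .$$
So $w$ is a subsolution. At $t=0$ we have $w=\beta\le v$, and on the lateral boundary $w\le u\le v$. By (B), $w\le v$. Hence $u-v\le u-w=\theta(u-\beta)\le N\theta$. ∎

**Proof of (D).** The barriers $\underline u_B$ and $v$ in (5) can now be chosen independent of $S$, and neither depends on $t$. So $\varphi$ is bounded. Apply Lemma 4, in both orders, to the solutions $\varphi(t,z)$ and $\varphi(t+s,z)$. This gives
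$$\|\varphi(t,\cdot)-\varphi(t+s,\cdot)\|_\infty\le Ne^{-t/N}\qquad(s,t\ge0).$$
Thus $\varphi(t,\cdot)$ converges at the stated rate to some $\psi\in C(\overline\Omega)$, and $\psi=\varphi_0$ on $\partial\Omega$.

The solutions $\varphi(t+j,z)$ converge uniformly to $\psi(z)$. By Lemma 3, $\psi$ is a time-independent solution of (1). Tests for a time-independent function have $\dot q=0$, so this says exactly that $\psi$ is a viscosity solution of the elliptic equation. Two such solutions with the same boundary values coincide, by Lemma 4 with $t\to\infty$.

Finally, suppose that $F-\alpha r$ is nondecreasing, and let $m=\|\varphi_0-\psi\|_\infty$. The functions $w_\pm=\psi\pm me^{-\alpha t}$ satisfy
$$\dot w_-+F(z,w_-)\le F(z,\psi)\le\dot w_++F(z,w_+).$$
So $w_-$ is a subsolution and $w_+$ is a supersolution. By (B), $w_-\le\varphi\le w_+$. ∎

## 7. Remarks on the hypotheses

**Positive time-dependent densities.** The paper [EGZ15] also treats continuous densities $f(t,z)>0$, with no admissibility assumption. This case is included above. Replace $(f,F)$ by $(1,F+\log f)$, which changes neither the equation nor (H2). For the density $1$, every continuous plurisubharmonic $\varphi_0$ is admissible, because $h_\varepsilon$ can be taken to be a polynomial.

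**Condition (H2).** In [EGZ15], $f$ is bounded and $F$ is introduced as continuous for $z\in\Omega$. The proofs there use continuity of $F$ up to $\partial\Omega$, which [DLT] and [Do] assume explicitly. Condition (H2) is weaker than these assumptions, and it cannot simply be dropped.

To see this, let $\Omega$ be the unit disc, $f=1$, $\varphi_0=0$ and $F=-2\log(1-|z|^2)$. For $0\le x<1$,
$$jx^{(j-1)/2}\le1+x+\dots+x^{j-1}\le(1-x)^{-1}.$$
So for $t<1/e$, the functions $v_j=t(|z|^{2j}-1)$ satisfy
$$Hv_j=tj^2|z|^{2j-2}\le e^{-1}(1-|z|^2)^{-2}\le e^{\dot v_j+F}.$$
They are therefore supersolutions vanishing on the parabolic boundary. By (B), a solution would satisfy $\varphi\le\inf_jv_j=-t$ in $(0,1/e)\times\Omega$. It could not then be continuous with zero boundary values.

## References

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

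[Do] H.-S. Do, *Viscosity solutions to parabolic complex Hessian type equations*, arXiv:2201.12744.

[DLT] H.-S. Do, G. Le, T. D. Tô, *Viscosity solutions to parabolic complex Monge–Ampère equations*, arXiv:1905.11818.

[DP] H.-S. Do, T. C. N. Pham, *A comparison principle for parabolic complex Monge–Ampère equations*, arXiv:2106.03311.

[EGZ11] P. Eyssidieux, V. Guedj, A. Zeriahi, *Viscosity solutions to degenerate complex Monge–Ampère equations*, Comm. Pure Appl. Math. 64 (2011), 1059–1094.

[EGZ15] P. Eyssidieux, V. Guedj, A. Zeriahi, *Weak solutions to degenerate complex Monge–Ampère flows I*, Math. Ann. 362 (2015), 931–963; arXiv:1407.2494.

[Ga] B. Gaveau, *Méthodes de contrôle optimal en analyse complexe. I*, J. Funct. Anal. 25 (1977), 391–411.

[GLZ] V. Guedj, C. H. Lu, A. Zeriahi, *Pluripotential solutions versus viscosity solutions to complex Monge–Ampère flows*, Pure Appl. Math. Q. 17 (2021), 971–990.

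[HL] F. R. Harvey, H. B. Lawson, *The equivalence of viscosity and distributional subsolutions for convex subequations – a strong Bellman principle*, Bull. Braz. Math. Soc. 44 (2013), 621–652.

[I87] H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. 55 (1987), 369–384.

[I95] H. Ishii, *On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions*, Funkcial. Ekvac. 38 (1995), 101–120.

[Kr] N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000), 1–16.
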